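\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Ric}{Ric}

\title{Convergence of random walks to Brownian motion with Ricci curvature bounds and in collapsed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem and an invariance principle for a random walk with Gaussian steps on an arbitrary $\RCD(-K,N)$ space. The walk is defined by the distance and the measure alone, it may start at any point, and the error bounds depend only on $K$ and $N$. In particular, the bounds are uniform over complete Riemannian manifolds with a given lower Ricci bound and upper dimension bound, however collapsed. We show that the Gaussian is the only radial kernel with this property. The method also gives eigenvalue estimates for the walk and for its graph Laplacian on random samples, with no lower volume bound.
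\end{abstract}
\tableofcontents

\section{Introduction}
\subsection*{Background}
On a fixed Riemannian manifold, geodesic random walks with small steps converge to Brownian motion \cite{J}. Lebeau--Michel obtained precise spectral estimates for the walk that jumps uniformly in small balls of a closed manifold \cite{LM}. Such results rest on expansions in normal coordinates, so their errors depend on the sectional curvature and the injectivity radius.

The limiting process needs much less. Under a lower Ricci bound and an upper dimension bound, the spectrum and the Brownian motion are continuous under measured Gromov--Hausdorff convergence, even when the dimension drops \cite{CC3,Su}. This leads to the following question.
\begin{quote}
Is there a random walk, defined by the distance and the measure, whose deviation from Brownian motion is controlled by a lower Ricci bound and an upper dimension bound alone?
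\end{quote}
The main obstacle is collapse. A uniform step in an $n$-dimensional ball of radius $\epsilon$ has variance $\epsilon^2/(n+2)$ in each direction, while a collapsed manifold has different dimensions at different scales. Burago--Ivanov--Kurylev point out that it is unclear what should replace this normalization on a general metric measure space \cite[Section 1]{BIK}.

Several partial results are known. Sturm and Kumagai--Sturm constructed diffusions from variational limits of averaged energies \cite{S1,KS}. Gigli--Tyulenev identified the limit of the ball-averaged energy on a fixed $\RCD$ space \cite{GTy}. These results give no rate that is uniform under collapse. More recently, Dias studied mean value Laplacians on completions of manifolds \cite{Di}, and Divol compared averaging operators with their empirical versions at the same scale \cite{Dv}.

The closest work is that of Inagaki \cite{I}, who estimated the spectra of graph Laplacians without an upper curvature bound or an injectivity radius bound. His estimates require a lower volume bound, and they contain an integral of the volume deficit of small balls, which is not small on a collapsed manifold.

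We answer the question affirmatively and determine the radial kernels for which the answer holds. To our knowledge, no such uniform limit theorem was known, even for smooth non-collapsed manifolds.

\subsection*{Main theorems}
Let $K\ge0$ and $1<N<\infty$. Let $(X,d,\m)$ be an $\RCD(-K,N)$ space with full support and more than one point. Examples are complete manifolds with $\Ric\ge-K$ and dimension at most $N$, and all their measured limits. We write $\Delta\le0$ for the Laplacian, $P_t=e^{t\Delta}$ for the heat semigroup, and $(Z_t)$ for the associated Brownian motion.

Fix $h>0$ with $Kh\le1$, and set
\begin{equation}\label{eq:kernel}
\begin{gathered}
w(x,z)=e^{-d(x,z)^2/2h},\qquad \theta(x)=\int w(x,z)\,d\m(z),\\
p(x,z)=\frac{w(x,z)}{\theta(x)},\qquad \omega(z)=\int p(x,z)\,d\m(x).
\end{gathered}
\end{equation}
One step of the walk $(Y_k)$ consists of two moves. From $x$ it goes to $z$ with density $p(x,z)$, and then to $y$ with density $p(y,z)/\omega(z)$. Its transition operator is
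\begin{equation}\label{eq:T}
T\phi(x)=\int\kappa(x,y)\phi(y)\,d\m(y),\qquad
\kappa(x,y)=\int\frac{p(x,z)p(y,z)}{\omega(z)}\,d\m(z).
\end{equation}
The second move makes the walk reversible for $\m$. The first move alone is reversible for $\theta\m$, which doubles the drift on a weighted manifold. The normalization \eqref{eq:T} is that of Coifman--Hirn \cite{CH}, and the walk is a Gibbs sampler similar to the proximal sampler \cite{LST}. Its definition involves no dimension, and on $\R^n$ we have $T=P_h$.

Let $\delta_xT^k$ and $\delta_xP_t$ be the laws of $Y_k$ and $Z_t$ started at $x$, and let $W_1$ be the $L^1$-Wasserstein distance.

\begin{theorem}[Berry--Esseen estimate]\label{thm:BE}
There exists $C=C(N)$ such that for every $x\in X$ and every $k\ge1$,
\[
W_1(\delta_xT^k,\delta_xP_{kh})\le C(1+Kkh)e^{Kkh}\sqrt h\,\log(k+1).
\]
\end{theorem}

For $K=0$, the error relative to the diffusive scale $\sqrt{kh}$ is at most $C(N)k^{-1/2}\log(k+1)$, for every step size and at all times. This is the classical Berry--Esseen order up to the logarithm. We do not know whether the logarithm is needed.

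\begin{theorem}[Invariance principle]\label{thm:IP}
There exists $C=C(K,N)$ such that if $h\le1/2$, then for every $x\in X$ the processes $Y$ and $Z$ started at $x$ can be coupled so that
\[
\PP\Bigl(\sup_{0\le s\le1}d(Y_{\lfloor s/h\rfloor},Z_s)>Ch^{1/8}\log\frac1h\Bigr)\le Ch^{1/8}.
\]
\end{theorem}

Other time intervals follow by rescaling. The next theorem shows that the Gaussian kernel is forced, even if we fix the dimension and allow a change of the time unit.

\begin{theorem}[Necessity of the Gaussian kernel]\label{thm:Gauss}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be a bounded Borel function, bounded away from zero near $0$, with $\int_0^\infty r^2\psi(r)\,dr<\infty$. Define $T_\psi$ by \eqref{eq:kernel}--\eqref{eq:T} with $w=\psi(d)$. Suppose that there is $c>0$ such that
\[
W_1(\delta_xT_\psi^k,\delta_xP_{ck})=o(\sqrt k)\qquad(k\to\infty)
\]
on every flat cylinder $\R\times(\R/2\ell\mathbb Z)$, $\ell>0$. Then $\psi(r)$ is almost everywhere a constant multiple of $e^{-r^2/2c}$.
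\end{theorem}

In particular, no choice of normalizing constant gives a uniform limit theorem for the ball walk.

We also estimate the generator $L_h=(I-T)/h$. When $X$ is compact, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, and let $\lambda_j(L_h)$ be the min-max values of $L_h$.

\begin{theorem}[Spectral approximation]\label{thm:Spec}
There exists $C=C(N)$ such that for every $\mu>0$ with $\mu\ge K$,
\[
\bigl\|(\mu+L_h)^{-1}-(\mu-\Delta)^{-1}\bigr\|_{L^2\to L^2}\le C\sqrt{h/\mu}.
\]
If $X$ is compact, $j\ge1$, and $Ch(\lambda_j+K)\le1$, then
\[
|\lambda_j(L_h)-\lambda_j|\le C\sqrt h\,(\lambda_j+K)^{3/2}.
\]
\end{theorem}

Theorem~\ref{thm:Data} transfers this estimate to a graph Laplacian on a random sample. We do not claim that the exponents in Theorems~\ref{thm:IP}, \ref{thm:Spec} and~\ref{thm:Data} are optimal.

\subsection*{Strategy of the proof}
The proof has two parts.
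\begin{enumerate}[label=\textbf{\roman*)}]
\item \textbf{An integral bound for the normalizing function.}
The key idea of \cite{I} is to estimate the gradient of the normalizing function of a kernel in an integral norm, since a useful pointwise bound is unavailable. We apply this idea to $\theta$. In general $|\nabla\log\theta|$ can be of order $h^{-1/2}$ on a set of definite measure, so we integrate only its component along $\nabla u$, where $u$ is the function being tested. A Gaussian integration by parts, as in Stein's method, expresses this component through $\Delta u$ and integrals of $\Hess u$ along geodesics. The segment inequality of Cheeger--Colding \cite{CC1} and the Bochner inequality then bound it in $L^2$. This replaces the volume deficit of \cite{I}.

\item \textbf{Entropy bounds for the law of the walk.}
An integral error must be paired with regularity of the function against which it is tested. In \cite{I} this is an $L^q$ bound for graph eigenfunctions. Here the function is the density of the walk, which is initially very concentrated. We insert an interpolation of its square root as a weight in the Bochner inequality. The error of each step is then bounded by the entropy lost in that step, and these losses telescope. Related uses of entropy appear in \cite{Na,BDKY}.
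\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:Pre} recalls the calculus on $\RCD$ spaces and estimates the kernel. Sections~\ref{sec:Norm} and~\ref{sec:Int} carry out the two parts above. Section~\ref{sec:Walk} proves Theorems~\ref{thm:BE} and~\ref{thm:IP}. Section~\ref{sec:Spec} treats eigenvalues and data sets, and Section~\ref{sec:Cyl} proves Theorem~\ref{thm:Gauss}. Appendix~\ref{app} contains a weighted Hessian bound and estimates for the heat flow.

\section{Preliminaries}\label{sec:Pre}
Unless stated otherwise, $C$ denotes a positive constant that depends only on $N$ and may change from line to line. We put $\epsilon=\sqrt h$ and $V(x)=\m(B(x,\epsilon))$. Inside a double integral, $d$ stands for $d(x,z)$. Norms and inner products of functions without subscripts are those of $L^2(\m)$.

\subsection{Calculus on $\RCD$ spaces}
The space $X$ is proper and geodesic, and $\m$ has no atoms. For a locally Lipschitz function $\eta$, we represent $|\nabla\eta|$ by the local Lipschitz constant, which is an upper gradient \cite{Ch}. Set
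\[
\Test=\{u\in D(\Delta)\cap L^\infty: u\text{ is Lipschitz and }\Delta u\in W^{1,2}\}.
\]
This class contains $P_t(L^2\cap L^\infty)$ for $t>0$, so it is dense in $D(\Delta)$ for the graph norm. We use the following published facts.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Measure contraction} \cite{S2,GRS}. For every $z$ and almost every $x$, there is a unique geodesic $\gamma_{z,x}\colon[0,1]\to X$ from $z$ to $x$. For $0<s\le1$, $r>0$, and Borel $F\ge0$,
\[
\int_{B(z,r)}F(\gamma_{z,x}(s))\,d\m(x)\le s^{-N}e^{\sqrt{NK}\,r}\int_{B(z,sr)}F\,d\m.
\]
The case $F=1$ is a form of the Bishop--Gromov inequality.

\item \emph{Bochner inequality} \cite[Section 3.3]{G}. For $u\in\Test$, we have $|\nabla u|^2\in W^{1,2}$ and $|\nabla|\nabla u|^2|\le2|\Hess u||\nabla u|$. In the sense of measures,
\[
\tfrac12\Delta|\nabla u|^2\ge|\Hess u|^2+\langle\nabla u,\nabla\Delta u\rangle-K|\nabla u|^2.
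\]
Moreover, $\|\Hess u\|^2\le\|\Delta u\|^2+K\|\nabla u\|^2$.

\item \emph{Second order differentiation} \cite{GT}. Let $(\mu_s)$ be a $W_2$-geodesic whose endpoints have bounded densities and compact supports. Let $\nabla\varphi_s$ be its velocity, given by Kantorovich potentials. For $u\in\Test$, the function $s\mapsto\int u\,d\mu_s$ is $C^2$ up to the endpoints. Its first two derivatives are
\[
\int\langle\nabla u,\nabla\varphi_s\rangle\,d\mu_s\quad\text{and}\quad
\int\Hess u(\nabla\varphi_s,\nabla\varphi_s)\,d\mu_s.
\]

\item \emph{Heat flow} \cite{AGS,EKS}. For $f\in W^{1,2}$,
\[
|\nabla P_tf|^2+\frac{2t}N(\Delta P_tf)^2\le e^{2Kt}P_t(|\nabla f|^2).
\]
We have $\Lip(P_tf)\le e^{Kt}\Lip f$ for Lipschitz $f$, and $\Lip(P_tg)\le Ct^{-1/2}\|g\|_\infty$ when $Kt\le1$. Brownian motion can be started at every point, has continuous paths, and is strong Markov (see also \cite{Su}).
\end{enumerate}

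\subsection{Gaussian kernels and integrals along geodesics}
Define a measure on $X\times X$ by
\[
d\Pi(x,z)=p(x,z)\,d\m(x)\,d\m(z).
\]
Its marginals are $\m$ and $\omega\m$.

\begin{lemma}\label{lem:kernel}
We have $C^{-1}V\le\theta\le CV$, $C^{-1}\le\omega\le C$, and $|\nabla\log\theta|\le C/\epsilon$. For every $b\ge0$ and every Borel $F\ge0$,
\begin{gather}
\int e^{bd/\epsilon}p(x,z)\,d\m(z)\le C(N,b),\qquad
\int e^{bd/\epsilon}p(x,z)\,d\m(x)\le C(N,b),\label{eq:mom}\\
\iint e^{bd/\epsilon}\int_0^1F(\gamma_{z,x}(s))\,ds\,d\Pi\le C(N,b)\int F\,d\m.\label{eq:seg}
\end{gather}
\end{lemma}

\begin{proof}
Since $\sqrt K\le1/\epsilon$, (F1) gives
\begin{equation}\label{eq:vol}
\m(B(x,r))\le Ce^{Cr/\epsilon}V(x),\qquad V(z)\le Ce^{Cd(x,z)/\epsilon}V(x).
\end{equation}
Summing over annuli of width $\epsilon$ gives the bounds for $\theta$. On the set $\{(l-1)\epsilon\le d<l\epsilon\}$, $l=1,2,\dots$, we therefore have
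\begin{equation}\label{eq:ann}
p(x,z)\le\frac{Ce^{Cl-l^2/2}}{\max\{V(x),V(z)\}}.
\end{equation}
This implies \eqref{eq:mom} and $\omega\le C$. Integration over $B(z,\epsilon)$ gives $\omega(z)\ge C^{-1}$. Also, $|\nabla\log\theta|(x)\le h^{-1}\int d(x,z)p(x,z)\,d\m(z)\le C/\epsilon$.

For $s\ge1/2$, (F1), Fubini's theorem, and \eqref{eq:vol} give
\[
\int\frac1{V(z)}\int_{B(z,l\epsilon)}F(\gamma_{z,x}(s))\,d\m(x)\,d\m(z)
\le Ce^{Cl}\int F(y)\int_{B(y,l\epsilon)}\frac{d\m(z)}{V(z)}\,d\m(y)
\le Ce^{Cl}\int F\,d\m.
\]
For $s\le1/2$ we exchange $x$ and $z$, using $\gamma_{z,x}(s)=\gamma_{x,z}(1-s)$. Summation over $l$ with \eqref{eq:ann} proves \eqref{eq:seg}.
\end{proof}

It follows from \eqref{eq:mom} that
\begin{equation}\label{eq:step}
\int e^{d(x,y)/\epsilon}\kappa(x,y)\,d\m(y)\le C,\qquad W_1(\delta_x,\delta_xT^k)\le Ck\epsilon.
\end{equation}

For $u\in\Test$, set
\[
A_u(x,z)=\bigl\langle\nabla u,\nabla\tfrac12d(\cdot,z)^2\bigr\rangle(x),\qquad
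E_u(x,z)=\frac{u(x)-u(z)-A_u(x,z)}h.
\]
The map $z\mapsto A_u(\cdot,z)$ is weakly continuous into $L^2_{\rm loc}$, so we may choose a jointly measurable version. It satisfies $|A_u(x,z)|\le d(x,z)|\nabla u|(x)$.

\begin{lemma}\label{lem:Taylor}
For almost every $(x,z)$, both $|E_u(x,z)|$ and $|E_u(z,x)|$ are at most
\[
\frac{d(x,z)^2}h\int_0^1|\Hess u|(\gamma_{z,x}(s))\,ds.
\]
\end{lemma}

\begin{proof}
Fix $z$ and a bounded Borel set $U$ of positive measure. Let $\mu_1=\m|_U/\m(U)$, and let $\mu_s$ be its image under $x\mapsto\gamma_{z,x}(s)$. This is a $W_2$-geodesic with $\varphi_s=d(\cdot,z)^2/2s$. By (F1), $\mu_s$ has bounded density for $s>0$.

Apply (F3) on $[s_0,1]$ to $F(s)=\int u\,d\mu_s$. We obtain $F'(1)=\int A_u(x,z)\,d\mu_1(x)$ and
\[
|F''(s)|\le\int d(x,z)^2|\Hess u|(\gamma_{z,x}(s))\,d\mu_1(x).
\]
Taylor's formula at $s=1$, followed by $s_0\to0$, gives $|F(1)-u(z)-F'(1)|\le\int_0^1|F''|\,ds$. Since $U$ is arbitrary, the bound for $E_u(x,z)$ follows. The other bound follows by symmetry.
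\end{proof}

\section{Normalizing functions: Integral bounds for the error of one step}\label{sec:Norm}
This section compares $L_h$ with $-\Delta$ in a weak sense.

\begin{Definition}
The \emph{interpolation map} $\Lambda$ and the form $\D$ are defined for $\phi\in L^2(\m)$ by
\[
\Lambda\phi(z)=\frac1{\omega(z)}\int\phi(x)p(x,z)\,d\m(x),\qquad
\D(\phi)=\iint\bigl(\phi(x)-\Lambda\phi(z)\bigr)^2\,d\Pi.
\]
\end{Definition}

The function $\Lambda\phi(z)$ is the orthogonal projection of $\phi(x)$ onto the functions of $z$ in $L^2(\Pi)$, and $T\phi(x)=\int\Lambda\phi(z)p(x,z)\,d\m(z)$. Hence $0\le T\le I$ and
\begin{equation}\label{eq:D}
\D(\phi)=h\langle L_h\phi,\phi\rangle=\min_{\xi\in L^2}\iint\bigl(\phi(x)-\xi(z)\bigr)^2\,d\Pi.
\end{equation}
For $u\in\Test$, put
\[
\Theta_u=\langle\nabla u,\nabla\log\theta\rangle,\qquad
R_u(x,z)=E_u(x,z)+\Delta u(x)-\Theta_u(x).
\]

\begin{lemma}\label{lem:theta}
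For almost every $x$,
\begin{align}
\Theta_u(x)&=-\frac1h\int A_u(x,z)p(x,z)\,d\m(z)\label{eq:th1}\\
&=\int\bigl(\Delta u(z)+E_u(x,z)+E_u(z,x)\bigr)p(x,z)\,d\m(z).\label{eq:th2}
\end{align}
\end{lemma}

\begin{proof}
The integral defining $\theta$ converges locally in $W^{1,2}$, and $\nabla_xw=-h^{-1}w\nabla_x(d^2/2)$. This gives \eqref{eq:th1}. Since $w(x,\cdot)\in W^{1,2}$, integration by parts in $z$ gives
\[
\int\Delta u(z)w(x,z)\,d\m(z)=\frac1h\int A_u(z,x)w(x,z)\,d\m(z).
\]
Together with $E_u(x,z)+E_u(z,x)=-(A_u(x,z)+A_u(z,x))/h$, this gives \eqref{eq:th2}.
\end{proof}

The next identity is exact, and it requires no regularity of $\phi$.

\begin{proposition}\label{prop:id}
For every $u\in\Test$ and $\phi\in L^2(\m)$,
\[
\langle L_hu+\Delta u,\phi\rangle=\iint R_u(x,z)\bigl(\phi(x)-\Lambda\phi(z)\bigr)\,d\Pi.
\]
\end{proposition}

\begin{proof}
Write $R_u=h^{-1}(u(x)-u(z))-S$, where
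\[
S(x,z)=h^{-1}A_u(x,z)-\Delta u(x)+\Theta_u(x).
\]
By Lemma~\ref{lem:kernel}, $S\in L^2(\Pi)$. Equation \eqref{eq:th1} gives $\int Sp\,d\m(z)=-\Delta u(x)$. The function $p(\cdot,z)$ belongs to $W^{1,2}$, and $Sp=-\langle\nabla u,\nabla_xp\rangle-p\Delta u$. Thus $\int Sp\,d\m(x)=0$. These two identities imply
\[
\iint S\,\bigl(\phi(x)-\Lambda\phi(z)\bigr)\,d\Pi=-\langle\Delta u,\phi\rangle.
\]
Since $\phi(x)-\Lambda\phi(z)$ is orthogonal to $u(z)$, we also have
\[
\iint\bigl(u(x)-u(z)\bigr)\bigl(\phi(x)-\Lambda\phi(z)\bigr)\,d\Pi=\langle u,\phi-T\phi\rangle=h\langle L_hu,\phi\rangle.
\]
The proposition follows.
\end{proof}

\begin{proposition}\label{prop:R}
Let $u\in\Test$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\|R_u\|_{L^2(\Pi)}\le C(\|\Delta u\|+\sqrt K\|\nabla u\|)$.
\item Suppose that $\Lip u\le1$ and $\|\Delta u\|_\infty\le b$. Then $|R_u|\le C\epsilon^{-1}(1+d/\epsilon)+b$. Moreover, for every locally Lipschitz $\eta$ with $\eta,|\nabla\eta|\in L^2$,
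\[
\iint R_u(x,z)^2\eta(x)^2\,d\Pi\le C\bigl(\|\nabla\eta\|^2+(K+b^2)\|\eta\|^2\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=|E_u(x,z)|+|E_u(z,x)|$. By \eqref{eq:th2} and Jensen's inequality, every Borel function $\eta$ satisfies
\begin{equation}\label{eq:RE}
\iint R_u^2\,\eta(x)^2\,d\Pi\le C\iint\bigl(E^2+\Delta u(x)^2+\Delta u(z)^2\bigr)\eta(x)^2\,d\Pi.
\end{equation}
Lemma~\ref{lem:Taylor} and \eqref{eq:seg} give $\iint E^2\,d\Pi\le C\|\Hess u\|^2$. Taking $\eta=1$ and using $\omega\le C$ and (F2), we obtain (i).

Under the assumptions of (ii), we have $E\le4d/h$ and $|\Theta_u|\le C/\epsilon$. This gives the pointwise bound. Along $\gamma=\gamma_{z,x}$,
\[
|\eta(x)|\le\min_\gamma|\eta|+d\int_0^1|\nabla\eta|(\gamma(s))\,ds.
\]
We multiply the first term by the bound for $E$ in Lemma~\ref{lem:Taylor}, and the second by $4d/h$. This yields
\[
|\eta(x)|E\le\frac{d^2}h\int_0^1\bigl(2|\eta||\Hess u|+4|\nabla\eta|\bigr)(\gamma(s))\,ds.
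\]
By \eqref{eq:seg},
\[
\iint E^2\eta(x)^2\,d\Pi\le C\int\bigl(\eta^2|\Hess u|^2+|\nabla\eta|^2\bigr)\,d\m.
\]
Lemma~\ref{lem:wB} and \eqref{eq:RE} complete the proof.
\end{proof}

\section{Interpolation maps: Entropy bounds for the error of one step}\label{sec:Int}
We now apply Proposition~\ref{prop:R} with the weight $\eta=\Lambda\sqrt q$, where $q$ is a probability density.

\begin{lemma}\label{lem:interp}
For $\phi\in L^2(\m)$, set $\eta=\Lambda\phi$ and $\sigma^2=\Lambda(\phi^2)-\eta^2$. Then $\eta$ is locally Lipschitz, $\|\eta\|\le C\|\phi\|$, and $h\|\nabla\eta\|^2\le C\D(\phi)$. Moreover,
\begin{equation}\label{eq:int}
\iint\Bigl(1+\frac d\epsilon\Bigr)\Bigl[(\eta(x)-\eta(z))^2+(\phi(x)-\eta(z))^2+\sigma(z)^2\Bigr]\,d\Pi\le C\D(\phi).
\end{equation}
\end{lemma}

\begin{proof}
We have $\int\eta^2\omega\,d\m\le\|\phi\|^2$ and $\int\sigma^2\omega\,d\m=\D(\phi)$. Since $\omega\ge C^{-1}$, it follows that $\|\eta\|\le C\|\phi\|$ and $\|\sigma\|^2\le C\D(\phi)$.

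The map $z\mapsto p(\cdot,z)$ is locally Lipschitz into $L^1\cap L^2$, so $\eta$ is locally Lipschitz. From
\[
\eta(z')-\eta(z)=\frac1{\omega(z')}\int\bigl(\phi(x)-\eta(z)\bigr)\bigl(p(x,z')-p(x,z)\bigr)\,d\m(x),
\]
dominated convergence, the Cauchy--Schwarz inequality, and \eqref{eq:mom}, we obtain
\[
|\nabla\eta|(z)\le\frac1{\omega(z)}\int|\phi(x)-\eta(z)|\frac dh\,p(x,z)\,d\m(x)\le\frac C\epsilon\sigma(z).
\]
This proves the gradient bound.

The first term of \eqref{eq:int} is now controlled by \eqref{eq:seg}, since
\[
(\eta(x)-\eta(z))^2\le d^2\int_0^1|\nabla\eta|^2(\gamma_{z,x}(s))\,ds.
\]
The third term is controlled by \eqref{eq:mom}. Finally,
\[
\|\phi-\eta\|^2\le2\D(\phi)+2\iint(\eta(x)-\eta(z))^2\,d\Pi\le C\D(\phi).
\]
Writing $\phi(x)-\eta(z)=(\phi-\eta)(x)+\eta(x)-\eta(z)$ and using \eqref{eq:mom} bounds the second term.
\end{proof}

\begin{proposition}\label{prop:one}
Let $q$ be a bounded probability density. Let $u\in\Test$ satisfy $\Lip u\le1$ and $\|\Delta u\|_\infty\le b$, where $b\epsilon\le\sqrt N$. Then
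\[
|\langle Tu-u-h\Delta u,q\rangle|\le C\epsilon\bigl(\D(\sqrt q)+Kh+b^2h\bigr).
\]
\end{proposition}

\begin{proof}
Take $\phi=\sqrt q$ in Lemma~\ref{lem:interp}. Write $\D=\D(\phi)$ and $\beta=\phi(x)-\eta(z)$. Since $\Lambda q=\eta^2+\sigma^2$,
\[
q(x)-\Lambda q(z)=2\eta(x)\beta+\Bigl[2(\eta(z)-\eta(x))\beta+\beta^2-\sigma(z)^2\Bigr].
\]
By Proposition~\ref{prop:id}, the quantity to be estimated is $h|\iint R_u\,(q(x)-\Lambda q(z))\,d\Pi|$.

For the term $2\eta(x)\beta$, we use the Cauchy--Schwarz inequality, Proposition~\ref{prop:R}(ii), and Lemma~\ref{lem:interp}. Its contribution is at most
\[
Ch\,\D^{1/2}\bigl(\D/h+K+b^2\bigr)^{1/2}\le C\epsilon(\D+Kh+b^2h).
\]
For the bracket, we use $|R_u|\le C\epsilon^{-1}(1+d/\epsilon)$ and \eqref{eq:int}. Its contribution is at most $C\epsilon\D$.
\end{proof}

Put $\Ent(q)=\int q\log q\,d\m$. Fix $x_0\in X$. Let $q_j=T^{j-1}\kappa(x_0,\cdot)$, $j\ge1$, be the density of $\delta_{x_0}T^j$.

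\begin{lemma}\label{lem:ent}
The densities $q_j$ are bounded. If $Kkh\le1$, then
\[
\sum_{j=1}^{k-1}\D(\sqrt{q_j})\le C\log(k+1)+\frac C{\sqrt{kh}}W_1(\delta_{x_0},\delta_{x_0}T^k).
\]
\end{lemma}

\begin{proof}
From $p(x_0,z)\le1/\theta(x_0)$ and $\omega\ge C^{-1}$, we get $q_1\le C/V(x_0)$. The same bound holds for every $q_j$, so $\Ent(q_j)\le\log(C/V(x_0))$.

Let $r=\sqrt{kh}$ and $a=\sqrt N+1$. By (F1),
\[
\int e^{-a\,d(x_0,\cdot)/r}\,d\m\le C\m(B(x_0,r))\le Ck^{N/2}V(x_0).
\]
Relative entropy with respect to the normalization of this measure is nonnegative. Therefore
\begin{equation}\label{eq:entlow}
\Ent(q_j)\ge-\frac arW_1(\delta_{x_0},\delta_{x_0}T^j)-\log\bigl(Ck^{N/2}V(x_0)\bigr).
\end{equation}
By \eqref{eq:step}, all these entropies are finite.

For $q=q_j$, Jensen's inequality gives
\[
\Ent(Tq)\le\int\Lambda q\log(\Lambda q)\,\omega\,d\m\le\Ent(q).
\]
Using $s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$ and \eqref{eq:D}, we obtain
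\[
\Ent(q)-\Ent(Tq)\ge\iint q(x)\log\frac{q(x)}{\Lambda q(z)}\,d\Pi
\ge\iint\bigl(\sqrt{q(x)}-\sqrt{\Lambda q(z)}\bigr)^2\,d\Pi\ge\D(\sqrt q).
\]
The sum in the statement is thus at most $\Ent(q_1)-\Ent(q_k)$. We insert the upper bound for $\Ent(q_1)$ and \eqref{eq:entlow}. The terms $\log V(x_0)$ cancel, which proves the lemma.
\end{proof}

\section{Estimates for the laws and the paths of random walks}\label{sec:Walk}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
First assume that $Kkh\le1$. Fix $x_0$, and write $W=W_1(\delta_{x_0}T^k,\delta_{x_0}P_{kh})$. By \eqref{eq:step} and Lemma~\ref{lem:heat},
\begin{equation}\label{eq:crude}
W\le Ck\epsilon.
\end{equation}
By Kantorovich duality and truncation, $W$ is the supremum of $T^kf(x_0)-P_{kh}f(x_0)$ over $1$-Lipschitz functions $f$ with bounded support. For such an $f$, put $u_i=P_{ih}f$. Then
\begin{equation}\label{eq:tel}
T^kf(x_0)-P_{kh}f(x_0)=\sum_{j=0}^{k-1}T^j(T-P_h)u_{k-1-j}(x_0).
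\end{equation}
We have $\Lip u_i\le e$. By \eqref{eq:step} and Lemma~\ref{lem:heat}, the terms $j=0$ and $j=k-1$ are at most $C\epsilon$ in absolute value.

Let $1\le j\le k-2$ and $i=k-1-j$. The corresponding term of \eqref{eq:tel} equals
\[
\langle Tu_i-u_i-h\Delta u_i,q_j\rangle-\langle P_hu_i-u_i-h\Delta u_i,q_j\rangle.
\]
By Lemma~\ref{lem:heat}, Proposition~\ref{prop:one} applies to $u_i/e$ with $b^2=N/(ih)$. The same lemma gives
\[
\|P_hu_i-u_i-h\Delta u_i\|_\infty\le h^2\|\Delta^2u_i\|_\infty\le C\epsilon\,i^{-3/2}.
\]
Hence the term is at most $C\epsilon(\D(\sqrt{q_j})+Kh+i^{-1})$ in absolute value.

We sum over $j$ and apply Lemma~\ref{lem:ent}. Since $W_1(\delta_{x_0},\delta_{x_0}T^k)\le W+C\sqrt{kh}$, we get
\[
W\le C\epsilon\log(k+1)+\frac C{\sqrt k}W.
\]
For $k\ge4C^2$, the last term can be absorbed because $W$ is finite. For smaller $k$, we use \eqref{eq:crude}. This proves $W\le C\epsilon\log(k+1)$ when $Kkh\le1$.

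In general, divide the $k$ steps into at most $1+2Kkh$ blocks, each of length at most $\lfloor1/(Kh)\rfloor$, and telescope over the blocks as in \eqref{eq:tel}. The estimate just proved holds at every starting point, and $\Lip(P_tf)\le e^{Kkh}$ for $t\le kh$. Thus each block contributes at most $Ce^{Kkh}\epsilon\log(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Here constants depend on $K$ and $N$. By enlarging $C$, we may assume that $h$ is small. Put
\[
\ell=\log(1/h),\qquad l=\lceil h^{-3/4}\rceil,\qquad\tau=lh,\qquad n=\lceil1/\tau\rceil.
\]
Then $h^{1/4}\le\tau\le2h^{1/4}$ and $K\tau\le1$.

We first couple the processes at the times $i\tau$. Theorem~\ref{thm:BE} and (F4) give
\[
W_1(\delta_yT^l,\delta_{y'}P_\tau)\le e^{K\tau}d(y,y')+\alpha,\qquad\alpha=C\epsilon\ell.
\]
Choose optimal couplings measurably in $(y,y')$ \cite[Corollary 5.22]{V}. They define a Markov chain $(Y_{il},Z_{i\tau})$ with the correct marginals. We complete the two paths using their conditional laws given these values. The sequence
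\[
e^{-Ki\tau}d(Y_{il},Z_{i\tau})+(n-i)\alpha,\qquad0\le i\le n,
\]
is a nonnegative supermartingale for the filtration of this chain. The maximal inequality gives
\begin{equation}\label{eq:skel}
\PP\Bigl(\max_{i\le n}d(Y_{il},Z_{i\tau})>\ell\sqrt\tau\Bigr)\le\frac{Cn\alpha}{\ell\sqrt\tau}\le Ch^{1/8}.
\end{equation}

We next bound the oscillation within a block. Theorem~\ref{thm:BE} and Lemma~\ref{lem:heat} give $\EE_y\,d(y,Y_j)\le C\sqrt\tau$ for all $y$ and all $j\le l$. By the strong Markov property at the first exit from a ball of radius $r$,
\[
\PP_y\Bigl(\max_{j\le l}d(y,Y_j)>r\Bigr)\le2\sup_{y',\,j\le l}\PP_{y'}\bigl(d(y',Y_j)>r/2\bigr)\le\frac{C\sqrt\tau}r.
\]
Fix $r=C'\sqrt\tau$ so that the right-hand side is at most $1/e$.

By \eqref{eq:step}, all of the first $nl$ steps have length at most $\sqrt\tau$, except on an event of probability at most $Ch^{-1}e^{-\sqrt\tau/\epsilon}\le Ch$. Outside that event, a displacement larger than $\lceil\ell\rceil(r+\sqrt\tau)$ within one block requires $\lceil\ell\rceil$ successive exits from balls of radius $r$, each in at most $l$ steps. These exits have probability at most $e^{-\ell}=h$. Hence the oscillation of $Y$ in each of the $n$ blocks is at most $C\ell\sqrt\tau$, with probability at least $1-Cnh$.

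The same argument applies to $Z$, whose paths are continuous. Since $nh\le Ch^{3/4}$ and $\sqrt\tau\le2h^{1/8}$, the theorem follows from \eqref{eq:skel}.
\end{proof}

\section{Estimates for the eigenvalues on $\RCD$ spaces and on data sets}\label{sec:Spec}

\begin{proof}[Proof of Theorem~\ref{thm:Spec}]
Propositions~\ref{prop:id} and~\ref{prop:R}(i), together with \eqref{eq:D}, give
\[
|\langle L_hu+\Delta u,\phi\rangle|\le C\sqrt h\,\bigl(\|\Delta u\|+\sqrt K\|\nabla u\|\bigr)\langle L_h\phi,\phi\rangle^{1/2}.
\]
By density, this holds for every $u\in D(\Delta)$.

For $g\in L^2$, let $u=(\mu-\Delta)^{-1}g$ and $\phi=(\mu+L_h)^{-1}g-u$. Then $(\mu+L_h)\phi=-(L_hu+\Delta u)$. The spectral theorem and $\mu\ge K$ give $\|\Delta u\|+\sqrt K\|\nabla u\|\le2\|g\|$. Therefore
\[
\mu\|\phi\|^2+\langle L_h\phi,\phi\rangle\le C\sqrt h\,\|g\|\langle L_h\phi,\phi\rangle^{1/2}.
\]
It follows that $\mu\|\phi\|^2\le Ch\|g\|^2$, which is the resolvent estimate.

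In the compact case, take $\mu=\lambda_j+K$. The min-max principle gives
\[
\Bigl|\frac1{\mu+\lambda_j(L_h)}-\frac1{\mu+\lambda_j}\Bigr|\le C\sqrt{h/\mu}.
\]
We have $\mu+\lambda_j\le2\mu$. If $h\mu$ is sufficiently small, this inequality implies $\mu+\lambda_j(L_h)\le4\mu$. Clearing the denominators completes the proof.
\end{proof}

Suppose now that $X$ has diameter at most $D$, where $D\ge1$, and that $\m(X)=1$. Let $x_1,\dots,x_n$, $n\ge3$, be independent samples from $\m$. Put $h=(\log n/n)^{1/(N+1)}$ and
\[
Q_{ij}=\frac{w(x_i,x_j)}{\sum_lw(x_i,x_l)},\qquad
(T_n)_{ij}=\sum_l\frac{Q_{il}Q_{jl}}{\sum_rQ_{rl}},\qquad
\widehat L_n=\frac{I-T_n}h.
\]
Thus $T_n$ is the operator \eqref{eq:T} for the empirical measure $\m_n$.

\begin{theorem}[Eigenvalue approximation from data sets]\label{thm:Data}
There exists $C=C(K,N,D)$ such that for every $\beta\ge1$, the following holds with probability at least $1-Cn^{-\beta}$. For every $j\ge1$ such that $\mu=\lambda_j+K$ satisfies $Ch(\beta+\mu)\le1$,
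\[
|\lambda_j(\widehat L_n)-\lambda_j|\le C\mu\sqrt{\beta+\mu}\,\Bigl(\frac{\log n}n\Bigr)^{\frac1{2N+2}}.
\]
\end{theorem}

In contrast with \cite{I}, there is no lower volume bound and no volume deficit in the error. On the other hand, our matrix uses intrinsic distances, whereas \cite{I} also allows ambient ones.

\begin{proof}
Here constants depend on $K$, $N$ and $D$. We may assume that $Ch(\beta+K)\le1$, since otherwise there is nothing to prove. We transport $\m$ to the sample as in \cite[Lemma 4.1]{I}.

The Voronoi cells $U_s$ of a maximal $h$-separated set have diameter at most $2h$. By (F1), they have measure at least $h^N/C$, so there are at most $Cn$ of them. Let $a=C'\sqrt{\beta h}$ with $C'$ large. Since $nh^{N+1}=\log n$, the Chernoff bound shows that
\[
|\m_n(U_s)-\m(U_s)|\le a\,\m(U_s)\quad\text{for all }s
\]
with probability at least $1-Cn^{-\beta}$. We work on this event, and we may assume that $a$ is small.

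Set $\m'=\sum_s(\m_n(U_s)/\m(U_s))\,\m|_{U_s}$. Since $\m$ has no atoms, there is a measurable map $\Phi\colon X\to\{x_1,\dots,x_n\}$ with $\Phi(U_s)\subset U_s$ and $\Phi_*\m'=\m_n$. Define $\theta'$, $\Pi'$ and $T'$ from $\m'$ and $w'(x,z)=w(\Phi x,\Phi z)$. The operators $T'$ and $T_n$ have the same nonzero eigenvalues.

Let $h_\pm=(1+\epsilon)^{\pm1}h$, and use the subscripts $\pm$ for objects with these parameters. We have $|d(\Phi x,\Phi z)-d(x,z)|\le4h$ and $(r+4h)^2\le(1+\epsilon)r^2+32h\epsilon$. Hence
\[
e^{-16\epsilon}w_-\le w'\le e^{16\epsilon}w_+.
\]
By \eqref{eq:mom}, $0\le h\,\partial_h\log\theta\le C$, so $\theta_-\le\theta_+\le(1+C\epsilon)\theta_-$. It follows that
\[
(1-Ca)\Pi_-\le\Pi'\le(1+Ca)\Pi_+.
\]
The last expression in \eqref{eq:D} is monotone in $\Pi$. The min-max principle therefore gives
\[
(1-Ca)\lambda_j(L_{h_-})\le h^{-1}\lambda_j(I-T')\le(1+Ca)\lambda_j(L_{h_+}).
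\]
By Theorem~\ref{thm:Spec}, both bounds are within $C(a\mu+\sqrt h\,\mu^{3/2})$ of $\lambda_j$. They are smaller than $1/h$, so the middle term equals $\lambda_j(\widehat L_n)$.
\end{proof}

\section{Flat cylinders: Necessity of the Gaussian kernel}\label{sec:Cyl}

\begin{proof}[Proof of Theorem~\ref{thm:Gauss}]
Put $g(a)=\psi(\sqrt a)$. For $b\ge0$, define
\begin{align*}
G(b)&=\int_\R g(s^2+b)\,ds=\int_b^\infty(a-b)^{-1/2}g(a)\,da,\\
M(b)&=\int_\R s^2g(s^2+b)\,ds=\int_b^\infty(a-b)^{1/2}g(a)\,da.
\end{align*}
These integrals are finite by the assumptions on $\psi$.

The cylinder is homogeneous, so $\theta$ is constant and $\omega=1$. The $\R$-coordinate of $Y_k-Y_0$ is therefore a sum of $2k$ independent, identically distributed, centered variables with variance
\[
v_\ell=\frac{\int_0^\ell M(y^2)\,dy}{\int_0^\ell G(y^2)\,dy}.
\]
The same coordinate of $Z_{ck}-Z_0$ is a centered Gaussian variable with variance $2ck$. The projection to $\R$ is $1$-Lipschitz, so the hypothesis and the classical central limit theorem imply $v_\ell=c$ for every $\ell>0$. Differentiation in $\ell$ gives $M=cG$ almost everywhere.

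By Fubini's theorem, $M(b)=\frac12\int_b^\infty G$. Thus $M'=-M/2c$, and $G(b)$ is almost everywhere a multiple of $e^{-b/2c}$. A second use of Fubini's theorem gives
\[
\int_b^\infty(t-b)^{-1/2}G(t)\,dt=\pi\int_b^\infty g(a)\,da.
\]
The left-hand side is a multiple of $e^{-b/2c}$. Differentiating in $b$ shows that the same holds for $g(b)$ almost everywhere.
\end{proof}

\appendix
\section{Weighted Hessian bounds and $L^\infty$ bounds for the heat flow}\label{app}
We record two standard consequences of (F2) and (F4).

\begin{lemma}\label{lem:wB}
Let $u\in\Test$ satisfy $\Lip u\le1$ and $\|\Delta u\|_\infty\le b$. For every locally Lipschitz $\eta$ with $\eta,|\nabla\eta|\in L^2$,
\[
\int\eta^2|\Hess u|^2\,d\m\le6\|\nabla\eta\|^2+(4b^2+2K)\|\eta\|^2.
\]
\end{lemma}

\begin{proof}
By cutoff and Fatou's lemma, we may assume that $\eta$ has bounded support. We test (F2) with $\eta^2$ and integrate by parts:
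\begin{align*}
\int\eta^2|\Hess u|^2\,d\m
&\le\int\Bigl(-\eta\langle\nabla\eta,\nabla|\nabla u|^2\rangle+\eta^2(\Delta u)^2+2\eta\,\Delta u\langle\nabla\eta,\nabla u\rangle+K\eta^2\Bigr)\,d\m\\
&\le\frac12\int\eta^2|\Hess u|^2\,d\m+3\|\nabla\eta\|^2+(2b^2+K)\|\eta\|^2.
\end{align*}
The first term on the right is finite and can be absorbed.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $t>0$ with $Kt\le1$, and let $f$ be $1$-Lipschitz with bounded support. Then $P_tf\in\Test$ and
\[
\Lip(P_tf)\le e,\qquad\|\Delta P_tf\|_\infty\le e\sqrt{N/t},\qquad\|\Delta^2P_tf\|_\infty\le Ct^{-3/2}.
\]
Moreover, $W_1(\delta_x,\delta_xP_t)\le C\sqrt t$ for every $x\in X$.
\end{lemma}

\begin{proof}
The first two bounds follow from (F4). For the third, write $\Delta^2P_tf=\Delta P_{t/3}g$ with $g=P_{t/3}\Delta P_{t/3}f$. By (F4), $\Lip g\le C/t$, and another application of (F4) gives the bound.

Integration of the second bound in time gives $\|P_tf-f\|_\infty\le C\sqrt t$. We apply this to $f=(r-d(x,\cdot))_+$ at the point $x$ and let $r\to\infty$.
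\end{proof}

\end{document}
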